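\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\pp{{\mathbb P}}
\def\kk{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\Osh{{\mathcal O}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

\title[Cox rings and the anticanonical fibration]{Cox rings of Calabi--Yau pairs and the anticanonical Iitaka fibration}
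\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cox ring of a log canonical Calabi--Yau pair is finitely generated if and only if the Cox ring of the complement of its boundary is. We deduce that, for a variety of klt Calabi--Yau type of any dimension, finite generation is decided by the generic fiber of the anticanonical Iitaka fibration.
\end{abstract}

\maketitle

\section*{Introduction}

We study how the anticanonical divisor of a variety controls the finite generation of its Cox ring. Let $X$ be a normal $\qq$-factorial complex projective variety of dimension $n$ with finitely generated class group. Its {\em Cox ring} is
\[
R(X)=\bigoplus_{D\in\Cl(X)}H^0(X,\Osh_X(D)).
\]
For a smooth rational surface much depends on the Iitaka dimension $\kappa(-K_X)$. Testa, V\'arilly-Alvarado and Velasco \cite{tvv} proved that $R(X)$ is finitely generated when $\kappa(-K_X)=2$. Artebani and Laface \cite{al} proved that, when $\kappa(-K_X)=1$, this happens exactly if the effective cone $\Eff(X)$ is rational polyhedral. They also settled the case of surfaces with $-K_X$ nef. See \cite{lt,to2} for further results on surfaces.

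In higher dimension the basic result is that varieties of Fano type have finitely generated Cox ring \cite[Cor.~1.3.2]{bchm}. These have $\kappa(-K_X)=n$. For $\kappa(-K_X)=n-1$, finite generation has been related to a Mordell--Weil group in special families, such as blow-ups of $\pp^3$ at the base points of a net of quadrics \cite{to1} and cubic elliptic varieties \cite{hltu}.

We give a criterion which is valid for every $n$ and every non-negative value of $\kappa(-K_X)$. A {\em Calabi--Yau pair} is a pair $(X,\Delta)$, where $\Delta$ is an effective $\qq$-divisor with $K_X+\Delta\sim_\qq0$. We write $X\setminus\Delta$ for the complement of the support of $\Delta$. The main result is the following.

\begin{introthm}
Let $(X,\Delta)$ be a log canonical Calabi--Yau pair. Then $R(X)$ is finitely generated if and only if $R(X\setminus\Delta)$ is finitely generated.
\end{introthm}

The ring $R(X\setminus\Delta)$ is obtained from $R(X)$ by inverting one element, so the content lies in the ``if'' part. The theorem applies, for instance, to any smooth rational variety with a normal crossing anticanonical divisor. No form of the abundance conjecture or of the cone conjecture is assumed.

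We say that $X$ is {\em of klt Calabi--Yau type} if it underlies a klt Calabi--Yau pair. This holds if $X$ is of Fano type, or if $X$ is smooth and $-K_X$ is semiample. The Iitaka fibration of $-K_X$ is a morphism outside the stable base locus. We denote by $F$ the generic fiber of this morphism. It is a variety of dimension $n-\kappa(-K_X)$ over the function field of the base, and its canonical class is torsion.

\begin{introthm}
Let $X$ be of klt Calabi--Yau type. Then the following are equivalent:
\begin{enumerate}
\item $R(X)$ is finitely generated;
\item $R(X\setminus D)$ is finitely generated for some $D\in|-mK_X|$ with $m>0$;
\item the Cox ring $R(F)$ of the generic fiber is finitely generated.
\end{enumerate}
If $\kappa(-K_X)\geq n-3$, they hold if and only if $\Eff(X)$ is rational polyhedral. If $\kappa(-K_X)=n-1$, they hold if and only if the Jacobian of $F$ has finite Mordell--Weil group.
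\end{introthm}

When $F$ is a point this is the theorem of \cite{bchm}. As a consequence we extend to all dimensions the criterion of \cite{al} for surfaces with $-K_X$ nef (Theorem~\ref{nef}). The results reduce the problem to varieties with torsion canonical class. They do not solve it for these, and they say nothing when $\kappa(-K_X)=-\infty$. The theorems of \cite{tvv,al} need no assumption on the singularities of anticanonical divisors, but such an assumption is unavoidable from dimension three on.

The proof relies on the minimal model program for log canonical pairs developed by Birkar \cite{bir}, Hacon and Xu \cite{hx}, and Hashizume and Hu \cite{hh}. We also borrow the following ideas. Finitely generated Cox rings of Calabi--Yau pairs are log canonical \cite{gost,ko}. Valuations can be twisted by a torus, as is done in K-stability \cite{li}. Divisors of negative discrepancy can be extracted from log canonical pairs \cite{mor}. A multigraded ring is a section ring on a projective bundle \cite{hk,bchm}. The passage from a generic fiber to a relative statement over the base has been studied in \cite{lz,ln}.

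Section 1 fixes the notation and recalls what we need on minimal models. Sections 2 and 3 prove the main theorem by adding the components of $\Delta$ back to $X\setminus\Delta$: first those along which no regular function has a pole, then all the others. Section 4 treats the anticanonical fibration and Section 5 the case where $-K_X$ is nef. Section 6 shows that the hypotheses on singularities cannot be dropped.

\section{Basic setup}

Throughout, $X$ is a normal $\qq$-factorial complex projective variety of dimension $n$ with finitely generated class group. Boundaries have rational coefficients, and lc means log canonical. Fix a finitely generated group $N$ of Cartier divisors on $X$ whose image in $\Cl(X)$ has finite index. For a non-empty open set $U\subset X$ we put
\[
R(U):=\bigoplus_{D\in N}H^0(U,D)\,\chi^D\ \subset\ \cc(X)[N].
\]
For divisors $D_1,\dots,D_k$ we put
\[
R(U;D_1,\dots,D_k):=\bigoplus_{a\in\nn^k}H^0(U,a_1D_1+\dots+a_kD_k).
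\]

\begin{lemma}\label{ver}
Let $K/k$ be a finitely generated field extension, $\Lambda$ a lattice and $R\subset K[\Lambda]$ a graded $k$-subalgebra. For a submonoid $\Sigma\subset\Lambda$ let $R_\Sigma=\bigoplus_{\lambda\in\Sigma}R_\lambda$.
\begin{enumerate}
\item If $R$ is finitely generated and $\Sigma$ is a subgroup, then $R_\Sigma$ is finitely generated.
\item If $R_\Sigma$ is finitely generated and each $\lambda$ with $R_\lambda\neq0$ has a positive multiple in $\Sigma$, then $R$ is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Gordan's lemma. In (ii) the ring $R$ is integral over $R_\Sigma$ and the extension of fraction fields is finite. So $R$ is a finite $R_\Sigma$-module, by the finiteness of integral closure.
\end{proof}

Adjoining principal divisors to $N$ as a direct summand only adjoins invertible variables to $R(U)$. Together with the lemma, this shows that the finite generation of $R(U)$ depends only on $U$, and neither on $N$ nor on $X$. For $U=X$ it is equivalent to the finite generation of the ring in the Introduction.

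If $D\in N$ is effective, then $R(U\setminus D)=R(U)[\chi^{-D}]$. So removing a divisor from $U$ preserves finite generation. Also, if $R(U)$ is finitely generated, then so is its degree zero part $\Osh(U)$.

Let $\TT=\Spec\cc[N]$ and let
\[
\hat U:=\Spec_U\bigoplus_{D\in N}\Osh_U(D)\,\chi^D .
\]
This is a $\TT$-torsor over $U$, birational to $X\times\TT$, and $\Osh(\hat U)=R(U)$.

\begin{lemma}\label{torsor}
Every finite subset of $R(U)$ lies in a normal finitely generated subalgebra $R'$ such that $\hat U\to\Spec R'$ is an open immersion. For such a subalgebra, $R'=R(U)$ if and only if the complement of $\hat U$ contains no divisor.
\end{lemma}
\begin{proof}
An ample divisor in $N$ pulls back to a divisor on $\hat U$ which is both ample and principal. Hence $\hat U$ is covered by finitely many affine open sets $\{f_i\neq0\}$ with $f_i\in R(U)$. Take the subalgebra generated by the given subset, the $f_i$, and numerators of generators of the rings $R(U)[1/f_i]$. Its normalization is the required $R'$. For the last assertion, note that for any prime divisor $G$ on a normal affine variety there is a rational function whose only pole is $G$.
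\end{proof}

We will use the following four results. All morphisms are projective morphisms of normal quasi-projective varieties.

\begin{theorem}\label{mmp}\
\begin{enumerate}
\item {\rm\cite[Thm.~3.4]{bir}} Let $Y\to S$ be birational and $(Y,\Gamma)$ be $\qq$-factorial dlt. Assume that $K_Y+\Gamma\sim_{\qq,S}J$, with $J$ effective and exceptional over $S$. Then a $(K_Y+\Gamma)$-MMP over $S$ terminates, and it contracts precisely the components of $J$.
\item {\rm\cite[Thm.~1.1]{bir}} Let $Y\to S$ be surjective and $(Y,\Gamma+A)$ be lc, with $\Gamma,A\geq0$ and $A$ a $\qq$-Cartier divisor. If $K_Y+\Gamma+A\sim_{\qq,S}0$, then $(Y,\Gamma)$ has a good minimal model or a Mori fiber space over $S$.
\item {\rm\cite[Thm.~1.1]{hx}} Let $(Y,\Gamma)$ be a dlt pair over $S$, and let $S^\circ\subset S$ be a non-empty open set which meets the image of every stratum of $\lfloor\Gamma\rfloor$. If the restriction of $(Y,\Gamma)$ has a good minimal model over $S^\circ$, then $(Y,\Gamma)$ has one over $S$.
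\item {\rm\cite[Thm.~1.5]{hh}} Let $(Y,\Gamma+A)$ be a projective lc pair, with $\Gamma,A\geq0$ and $A$ ample. Then it has a good minimal model or a Mori fiber space.
\end{enumerate}
\end{theorem}

In our applications the log canonical divisor is big over the base, so Mori fiber spaces do not occur. Recall that a pair with a good minimal model has finitely generated log canonical ring.

\section{Boundary divisors which are not poles}

In this section we add to an open set one component of the boundary, assuming that this does not change its ring of regular functions.

\begin{proposition}\label{one}
Let $(X,\Delta)$ be an lc Calabi--Yau pair and $B$ a component of $\Delta$. Let $U'\subset X$ be an open set which meets $B$, and let $U=U'\setminus B$. Assume that $R(U)$ is finitely generated and that no function in $\Osh(U)$ has a pole along $B$. Then $R(U')$ is finitely generated.
\end{proposition}
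\begin{proof}
Put $v=\ord_B$. The proof has three steps.
\smallskip

\noindent{\em Step 1. We extend $v$ to a valuation which is non-negative on $R(U)$.}
Let $f_1\chi^{D_1},\dots,f_k\chi^{D_k}$ be non-zero generators of $R(U)$. If $\sum a_iD_i=0$ with $a_i\in\nn$, then $\prod f_i^{a_i}\in\Osh(U)$, and hence $\sum a_iv(f_i)\geq0$. By Farkas' lemma there is a homomorphism $\xi:N\to\qq$ such that
\[
v(f_i)+\xi(D_i)\geq0\qquad\text{for all }i.
\]
Therefore the valuation
\[
w\Big(\sum f_D\chi^D\Big):=\min_D\big(v(f_D)+\xi(D)\big)
\]
is non-negative on $R(U)$. By Lemma~\ref{ver} we may replace $N$ by a subgroup of finite index, and so assume that $\xi$ takes integer values.

Choose $u\in\cc(X)$ with $v(u)=1$. Let $\sigma$ be the automorphism of the field $\cc(X\times\TT)$ which fixes $\cc(X)$ and sends $\chi^D$ to $u^{\xi(D)}\chi^D$. Then $w=\ord_{B\times\TT}\circ\,\sigma$. Thus $w=\ord_G$ for a prime divisor $G$ over the normal affine variety $S:=\Spec R(U)$.
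\smallskip

\noindent{\em Step 2. We make $S$ into an lc pair for which $G$ has negative discrepancy.}
For a suitable $m>0$ there is a rational $m$-canonical form $\omega_X$ on $X$ with divisor $-m\Delta$. Let $t_1,\dots,t_r$ be the characters given by a basis of $N$, and put
\[
\omega:=\omega_X\otimes\Big(\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\Big)^{\otimes m}.
\]
This $m$-canonical form on $X\times\TT$ does not change if the $t_i$ are multiplied by non-zero elements of $\cc(X)$. In particular it is invariant under $\sigma$.

For a prime divisor $G'$ on a normal birational model of $X\times\TT$, put $b(G')=-\frac1m\ord_{G'}\omega$. The product of $(X,\Delta)$ with $r$ copies of $(\pp^1,0+\infty)$ is a projective lc pair with boundary $-\frac1m\divi\omega$. Hence $b(G')\leq1$ for every $G'$. By the invariance under $\sigma$,
\[
b:=b(G)=b(B\times\TT)=\coeff_B\Delta>0 .
\]

Let $\Delta_S=-\frac1m\divi_S\omega$. Local coordinates on the fibers of $\hat U\to U$ are given by the $t_i$ multiplied by elements of $\cc(X)$. So the restriction of $\Delta_S$ to $\hat U$ is the pull-back of $\Delta$. By Lemma~\ref{torsor} the set $S\setminus\hat U$ contains no divisor, so $\Delta_S$ is effective. Thus $(S,\Delta_S)$ is an lc pair with $K_S+\Delta_S\sim_\qq0$, and $G$ has discrepancy $-b$.
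\smallskip

\noindent{\em Step 3. We find $R(U')$ inside the Rees algebra of $w$.}
Take a log resolution of $(S,\Delta_S)$ on which $G$ is a divisor. Define a boundary on it by giving coefficient $1$ to the exceptional divisors different from $G$, and coefficient $b(G')$ to every other prime divisor $G'$. The log canonical divisor is $\qq$-linearly equivalent to an effective exceptional divisor which does not contain $G$. By Theorem~\ref{mmp}(i) we obtain a $\qq$-factorial dlt pair $(Y,\Gamma)$, projective and birational over $S$, such that $K_Y+\Gamma\sim_\qq0$ and $G$ is a divisor on $Y$ with coefficient $b$ in $\Gamma$.

By Theorem~\ref{mmp}(ii) the pair $(Y,\Gamma-bG)$ has a good minimal model over $S$. Its log canonical divisor is $\qq$-linearly equivalent to $-bG$. For $j\in\zz$ put
\[
\mathfrak a_j=\{x\in R(U):w(x)\geq j\}.
\]
For $j\geq0$ we have $\mathfrak a_j=H^0(Y,-jG)$, so $\bigoplus_{j\geq0}\mathfrak a_j$ is finitely generated. Since $\mathfrak a_j=R(U)$ for $j\leq0$, the ring $\mathcal A=\bigoplus_{j\in\zz}\mathfrak a_j$ needs just one more generator. It is graded by $N\oplus\zz$, and
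\[
\mathcal A_{(D,j)}=\{f\in H^0(U,D):v(f)\geq j-\xi(D)\}.
\]
For $j=\xi(D)-\coeff_BD$ this space is $H^0(U',D)$. These degrees form a subgroup of $N\oplus\zz$, so $R(U')$ is finitely generated by Lemma~\ref{ver}(i).
\end{proof}

\section{Boundary divisors at infinity}

We now deal with the components of the boundary which lie over the divisor at infinity of $\Spec\Osh(U)$. These are added all at once.

\begin{proposition}\label{two}
Let $(X,\Delta)$ be an lc Calabi--Yau pair, let $D\neq0$ be a sum of components of $\Delta$, and let $U=X\setminus D$. Assume that $R(U)$ is finitely generated and that each component of $D$ is a pole of some function in $\Osh(U)$. Then $R(X)$ is finitely generated.
\end{proposition}
\begin{proof}
The proof has four steps.
\smallskip

\noindent{\em Step 1. We reduce to the section ring of one divisor.}
Choose $D_1,\dots,D_k$ which generate $N$ as a monoid, with $D_1$ ample. Let
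\[
p:P=\pp\big(\Osh_X(D_1)\oplus\dots\oplus\Osh_X(D_k)\big)\to X,\qquad P_U=p^{-1}(U),
\]
and let $M$ be a tautological divisor. It is big because $D_1$ is ample. Let $\Delta_P$ be the sum of $p^*\Delta$ and of the $k$ coordinate hyperplane bundles. Then $K_P+\Delta_P\sim_\qq0$. The pair $(P,\Delta_P)$ is lc, since locally on $X$ it is the product of $(X,\Delta)$ with a normal crossing pair.

The ring $R(P_U;M)=R(U;D_1,\dots,D_k)$ is the degree zero part of $R(U)[y_1,\dots,y_k]$, where $\deg y_i=-D_i$. So it is finitely generated. Hence there is a positive multiple $L$ of $M$ such that
\[
\mathcal B:=R(P_U;L)
\]
is generated over $\mathcal B_0=\Osh(U)$ by finitely many elements $s_1,\dots,s_q$ of degree one. The ring $R(P;M)=R(X;D_1,\dots,D_k)$ surjects onto $R(X)$. By Lemma~\ref{ver} it is therefore enough to prove that $R(P;L)$ is finitely generated. We regard all spaces of sections as subspaces of $\cc(P)$.
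\smallskip

\noindent{\em Step 2. We choose a resolution.}
Let $Z^\circ=\Spec\Osh(U)$. Embed it as a closed subset of an affine space and let $Z$ be the normalization of its projective closure. Then $Z^\circ=Z\setminus H$ for an effective ample Cartier divisor $H$.

Take a log resolution $\mu:W\to P$ of $(P,\Delta_P)$ on which the map $g:W\to Z$ is a morphism and the moving part of the linear system spanned by the $s_i$ is base point free. After replacing $L$ by a linearly equivalent divisor, we can write
\[
\mu^*L=Q+\Phi,
\]
where $Q$ is a general member of this moving part and the $s_i$ generate $\Osh_W(Q)$. We may assume that $Q$, $\Phi$, the preimage of $\Delta_P$ and the exceptional locus of $\mu$ together have simple normal crossings.

Put $W^\circ=g^{-1}(Z^\circ)$. It contains $\mu^{-1}(P_U)$. We say that a prime divisor of $W$ {\em lies over} $D$ if it is disjoint from $\mu^{-1}(P_U)$. We have:
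\begin{itemize}
\item[(a)] the components of $g^*H$, and the components of $\Phi$ with negative coefficient, lie over $D$;
\item[(b)] a prime divisor which lies over $D$ and meets $W^\circ$ is $\mu$-exceptional.
\end{itemize}
Property (b) is the hypothesis that each component of $D$ is a pole of a function in $\Osh(U)$.

Write $K_W+\Theta=\mu^*(K_P+\Delta_P)$. The coefficients of $\Theta$ are at most $1$, and we call {\em lc places} the prime divisors with coefficient $1$. Choose an effective $\qq$-divisor $E$ whose components are exactly the $\mu$-exceptional divisors which are not lc places, such that each of them has coefficient in $(0,1)$ in $\Theta+E$. Then $\Theta+E$ is a boundary. Since $D$ consists of components of $\Delta$, we also have:
\begin{itemize}
\item[(c)] every prime divisor lying over $D$ has positive coefficient in $\Theta+E$.
\end{itemize}

Let $\Phi'$ be obtained from $\Phi$ by deleting the lc places which meet $W^\circ$. For a large and divisible integer $c$ put
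\[
J:=\Phi'+cE .
\]
By (a) and (b), a component of $\Phi'$ which has negative coefficient and meets $W^\circ$ is a component of $E$. Hence $J$ is effective on $W^\circ$. Again by (a) and (b), the deleted components which are not $\mu$-exceptional have non-negative coefficient in $\Phi$. Hence $\mu_*(Q+J)\leq L$.
\smallskip

\noindent{\em Step 3. We compare section rings.}
We claim that for all $j\geq0$
\begin{gather}
H^0(W^\circ,jQ)=H^0(W^\circ,j(Q+J))=\mathcal B_j,\label{loc}\\
H^0(W,j(Q+J))=H^0(P,jL).\label{glob}
\end{gather}
Indeed, we have inclusions
\[
\mathcal B_j\subset H^0(W^\circ,jQ)\subset H^0(W^\circ,j(Q+J))\subset\mathcal B_j .
\]
The first holds because $\mathcal B$ is generated by $\Osh(Z^\circ)$ and the $s_i$. The second holds because $J\geq0$ on $W^\circ$, and the third because $\mu_*(Q+J)\leq L$. This proves \eqref{loc}.

The same inequality shows that the left side of \eqref{glob} is contained in the right side. Conversely, let $0\neq\varphi\in H^0(P,jL)$. Then $\varphi\in\mathcal B_j$, so $\divi\varphi+j(Q+J)$ is effective on $W^\circ$ by \eqref{loc}. Along the prime divisors disjoint from $W^\circ$ we have $Q+J\geq\mu^*L$, so it is effective there too. This proves \eqref{glob}.

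By \eqref{loc} there is a projective morphism
\[
h:W^\circ\to V^\circ:=\Proj\mathcal B
\]
over $Z^\circ$ with $\Osh(Q)=h^*\Osh(1)$. The variety $V^\circ$ is normal, and $h$ is birational because $L$ is big. Moreover \eqref{loc} gives $H^0(W^\circ,jQ+J)=H^0(W^\circ,jQ)$ for all $j\geq1$. Since $\Osh(1)$ is ample, $h_*\Osh_{W^\circ}(J)=\Osh_{V^\circ}$. Thus $J|_{W^\circ}$ is $h$-exceptional.
\smallskip

\noindent{\em Step 4. We run the minimal model program.}
By (a) and (c) there is a rational $\eta>0$ such that every prime divisor lying over $D$ has positive coefficient in $\Gamma_0:=\Theta+E-\eta\,g^*H$. The components of $\lfloor\Gamma_0\rfloor$ are the lc places which meet $W^\circ$. None of them is a component of $Q+\Phi'$. So, by (a), for large $c$ the divisor
\[
\Gamma:=\Gamma_0+\tfrac1c(Q+\Phi')
\]
is a boundary with simple normal crossing support, and $\lfloor\Gamma\rfloor=\lfloor\Gamma_0\rfloor$. Since $K_W+\Theta\sim_\qq0$,
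\begin{equation}\label{adj}
K_W+\Gamma+\eta\,g^*H\sim_\qq\tfrac1c(Q+J).
\end{equation}

By \eqref{adj} and Theorem~\ref{mmp}(i), an MMP for $(W^\circ,\Gamma|_{W^\circ})$ over $V^\circ$ contracts $J$. On the resulting model the log canonical divisor is the pull-back of a positive multiple of $\Osh(1)$. So this model is a good minimal model over $Z^\circ$.

The divisors $\lfloor\Gamma\rfloor$ and $g^*H$ have no common component and their union has simple normal crossings. Hence no stratum of $\lfloor\Gamma\rfloor$ is contained in the support of $g^*H$. By Theorem~\ref{mmp}(iii) the pair $(W,\Gamma)$ has a good minimal model over $Z$. As $K_W+\Gamma$ is big over $Z$, it has a log canonical model $(V,\Gamma_V)$ over $Z$. This is a projective lc pair, and $K_V+\Gamma_V$ is ample over $Z$.

Let $H_V$ be the pull-back of $H$ to $V$. For sufficiently divisible $j$ the projection formula gives
\begin{equation}\label{model}
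H^0\big(W,j(K_W+\Gamma+\eta\,g^*H)\big)=H^0\big(V,j(K_V+\Gamma_V+\eta H_V)\big).
\end{equation}
For small rational $\tau>0$ the divisor $\tau(K_V+\Gamma_V)+(1+\tau)\eta H_V$ is ample. Let $A$ be a general effective $\qq$-divisor which is $\qq$-linearly equivalent to it, so that $(V,\Gamma_V+A)$ is lc. Then
\[
K_V+\Gamma_V+A\sim_\qq(1+\tau)(K_V+\Gamma_V+\eta H_V).
\]
By \eqref{glob}, \eqref{adj} and \eqref{model}, the log canonical ring of $(V,\Gamma_V+A)$ and the ring $R(P;L)$ have isomorphic Veronese subrings. The former is finitely generated by Theorem~\ref{mmp}(iv), and hence so is the latter.
\end{proof}

The main theorem follows by combining the two propositions.

\begin{theorem}\label{main}
Let $(X,\Delta)$ be an lc Calabi--Yau pair. Then $R(X)$ is finitely generated if and only if $R(X\setminus\Delta)$ is finitely generated.
\end{theorem}
\begin{proof}
The ``only if'' part was noted in Section 1. Conversely, assume that $R(X\setminus\Delta)$ is finitely generated. Among the reduced divisors $D$ supported on $\Delta$ for which $R(X\setminus D)$ is finitely generated, choose a minimal one. If $D=0$ we are done. Otherwise, by minimality and Proposition~\ref{one}, each component of $D$ is a pole of a function in $\Osh(X\setminus D)$. We conclude by Proposition~\ref{two}.
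\end{proof}

\begin{corollary}
Let $(X,\Delta)$ be an lc Calabi--Yau pair.
\begin{enumerate}
\item If $X\setminus\Delta$ is affine, then $R(X)$ is finitely generated.
\item Let $(X',\Delta')$ be another such pair, and assume that $X\setminus\Delta$ and $X'\setminus\Delta'$ are isomorphic in codimension one. Then $R(X)$ is finitely generated if and only if $R(X')$ is.
\end{enumerate}
\end{corollary}
\begin{proof}
If $U$ is affine, then $\hat U$ is an affine variety, so $R(U)$ is finitely generated. Removing a closed subset of codimension at least two from $U$ does not change $R(U)$.
\end{proof}

\section{The generic fiber of the anticanonical fibration}

In this section $(X,\Delta)$ is a klt Calabi--Yau pair. For small rational $\epsilon>0$ the pair $(X,(1+\epsilon)\Delta)$ is klt, and its log canonical divisor is $\qq$-linearly equivalent to $-\epsilon K_X$. So the anticanonical ring is finitely generated by \cite[Cor.~1.1.2]{bchm}. From now on $Z$ denotes its $\Proj$, and $\kk=\cc(Z)$.

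The Iitaka fibration is a morphism $f$ from the complement of the stable base locus of $-K_X$ to $Z$. If $D\in|-mK_X|$ with $m>0$ and $U=X\setminus D$, then $\Spec\Osh(U)$ is an open subset of $Z$, and $U$ is its preimage under $f$. Let $F$ be the generic fiber of $f$ and put
\[
R(F):=\bigoplus_{D'\in N}H^0(F,D')\,\chi^{D'}=R(U)\otimes_{\Osh(U)}\kk .
\]
The $\kk$-variety $F$ has dimension $n-\kappa(-K_X)$, its canonical class is torsion, and $\Osh(F)=\kk$. Restriction gives a surjection $\Cl(X)\to\Cl(F)$. It maps $\Eff(X)$ onto the cone $\Eff(F)\subset\Cl(F)\otimes\rr$ generated by the classes of effective divisors.

\begin{theorem}\label{fiber}
Let $X$ be of klt Calabi--Yau type. Then the following are equivalent:
\begin{enumerate}
\item $R(X)$ is finitely generated;
\item $R(X\setminus D)$ is finitely generated for some $D\in|-mK_X|$ with $m>0$;
\item $R(F)$ is a finitely generated $\kk$-algebra.
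\end{enumerate}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow by localization.

(ii)$\Rightarrow$(i): for small rational $\epsilon>0$ put $\Delta'=(1-\epsilon)\Delta+\frac\epsilon mD$. Then $(X,\Delta')$ is a klt Calabi--Yau pair. The ring $R(X\setminus\Delta')$ is finitely generated, since the support of $\Delta'$ contains $D$. We apply Theorem~\ref{main}.

(iii)$\Rightarrow$(ii): take any $D\in|-mK_X|$ and put $U=X\setminus D$. Choose $R'\subset R(U)$ as in Lemma~\ref{torsor}, containing $\Osh(U)$ and a set of generators of $R(F)$. Then $R'\otimes_{\Osh(U)}\kk=R(F)$.

Let $G$ be a prime divisor in $\Spec R'\setminus\hat U$. Some element of $R(U)$ has a pole along $G$. This element has the form $x/a$, with $x\in R'$ and $0\neq a\in\Osh(U)$, so $a$ vanishes on $G$. Taking a product, we find $0\neq a\in\Osh(U)$ which vanishes on all such divisors $G$. By Lemma~\ref{torsor}, the open set $U_a=\{a\neq0\}\subset U$ has $R(U_a)=R'[1/a]$. For large $l$ it is the complement of the divisor $\divi(a)+lD\in|-lmK_X|$.
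\end{proof}

Condition (iii) becomes explicit when $F$ has small dimension. We use the following consequence of the log minimal model program, log abundance and the geography of log models in dimension at most three \cite[\S6]{sh}, \cite{sc}. If $V$ is a smooth projective variety of dimension at most three and the pairs $(V,\Gamma_i)$, $0\leq i\leq k$, are klt, then
\[
R\big(V;c(K_V+\Gamma_0),\dots,c(K_V+\Gamma_k)\big)
\]
is finitely generated for sufficiently divisible $c>0$. This holds over any field of characteristic zero, since finite generation can be tested after a field extension.

\begin{theorem}\label{poly}
Let $X$ be of klt Calabi--Yau type with $\kappa(-K_X)\geq n-3$. Then the following are equivalent:
\begin{enumerate}
\item $R(X)$ is finitely generated;
\item $\Eff(X)$ is rational polyhedral;
\item $\Eff(F)$ is rational polyhedral.
\end{enumerate}
\end{theorem}
\begin{proof}
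The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii), and choose effective divisors $D_1,\dots,D_k\in N$ whose restrictions generate $\Eff(F)$.

Let $\pi:W\to X$ be a log resolution of $(X,\Delta)$ on which the map to $Z$ is a morphism, and let $V$ be the generic fiber of $W\to Z$. Since $(X,\Delta)$ is klt, we can write
\[
K_W+\Gamma=\pi^*(K_X+\Delta)+G\sim_\qq G,
\]
where $(W,\Gamma)$ is klt, $G$ is effective, and the support of $G$ is the union of the exceptional locus with the preimage of $\Delta$. For large and divisible $c$ the pairs $(W,\Gamma+\frac1c\pi^*D_i)$ are klt. As $\dim V\leq3$, the ring
\[
R(V;\,cG,\ cG+\pi^*D_1,\dots,cG+\pi^*D_k)
\]
is finitely generated over $\kk$. The variety $V\setminus G$ is isomorphic to an open subset of $F$ whose complement has codimension at least two. So, if we invert the section $t$ which defines $cG$, we obtain $R(F;D_1,\dots,D_k)[t,t^{-1}]$. Hence $R(F;D_1,\dots,D_k)$ is finitely generated.

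Let $N_0$ be the kernel of $N\to\Cl(F)$ and let $\Sigma=N_0+\sum_i\nn D_i$. The ring $R(F)_\Sigma$ is generated by the image of $R(F;D_1,\dots,D_k)$ and by finitely many units with degrees in $N_0$. Every degree occurring in $R(F)$ has a positive multiple in $\Sigma$. By Lemma~\ref{ver}(ii) the ring $R(F)$ is finitely generated, and (i) follows from Theorem~\ref{fiber}.
\end{proof}

\begin{corollary}\label{mw}
Let $X$ be of klt Calabi--Yau type with $\kappa(-K_X)=n-1$. Then $F$ is a smooth projective curve of genus one, and $R(X)$ is finitely generated if and only if the Mordell--Weil group $J_F(\kk)$ of its Jacobian is finite.
\end{corollary}
\begin{proof}
The curve $F$ is normal and $\Osh(F)=\kk$, so it is smooth, projective and geometrically connected. It has genus one because $K_F$ is torsion. The cone $\Eff(F)$ consists of $0$ and of the classes of positive degree. So it is rational polyhedral if and only if the finitely generated group $\Pic^0(F)$ is finite. If $F$ has a closed point of degree $d$, then $dJ_F(\kk)\subset\Pic^0(F)\subset J_F(\kk)$. Hence $\Pic^0(F)$ is finite if and only if $J_F(\kk)$ is. We conclude by Theorem~\ref{poly}.
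\end{proof}

\section{Smooth projective varieties with $-K_X$ nef}

For $n=2$ the next theorem gives back the criterion of \cite{al}, up to the known description of the Enriques surfaces with polyhedral effective cone.

\begin{theorem}\label{nef}
Let $X$ be a smooth projective variety with $q(X)=0$ and $-K_X$ nef. Then $R(X)$ is finitely generated if and only if $-K_X$ is semiample and the generic fiber $F$ of the associated fibration has finitely generated Cox ring. The condition on $F$:
\begin{enumerate}
\item always holds if $\Pic(F)$ has rank at most one;
\item is equivalent to the finiteness of $J_F(\kk)$ if $F$ is a curve;
\item is equivalent to $\Eff(F)$ being rational polyhedral if $\dim F\leq3$;
\item is equivalent to the finiteness of $\Aut_\kk(F)$ if $F$ is a K3 surface.
\end{enumerate}
\end{theorem}
\begin{proof}
If $R(X)$ is finitely generated, then every nef divisor is semiample \cite[Prop.~2.9]{hk}. If $-K_X$ is semiample, then $X$ is of klt Calabi--Yau type by Bertini's theorem, and $F$ is smooth and projective. So the first assertion follows from Theorem~\ref{fiber}.

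In case (i) let $A\in N$ be ample, and let $\Sigma$ be the monoid generated by $A$ and the kernel of $N\to\Pic(F)$. The ring $R(F;A)$ is finitely generated, hence so is $R(F)_\Sigma$, and Lemma~\ref{ver}(ii) applies. Parts (ii) and (iii) follow from Corollary~\ref{mw} and Theorem~\ref{poly}.

Now let $F$ be a K3 surface. The group $\Aut_\kk(F)$ acts on $\Pic(F)$ with finite kernel. If $\Eff(F)$ is rational polyhedral, the group permutes the primitive generators of its rays, and so it is finite. For the converse we use \cite{blv}: over any field of characteristic zero, the automorphism group of a K3 surface acts on its effective nef cone with a rational polyhedral fundamental domain. Thus, if $\Aut_\kk(F)$ is finite, the nef cone of $F$ is rational polyhedral, and so is its dual, the closure of $\Eff(F)$. By the Zariski decomposition and Riemann--Roch, a pseudoeffective divisor on a K3 surface has an effective multiple. Hence $\Eff(F)$ is rational polyhedral, and (iv) follows from (iii).
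\end{proof}

\section{An example in dimension three}

We show that Theorem~\ref{main} fails for pairs which are not lc, and that the criterion by the generic fiber fails for pairs which are lc but not klt. Both failures occur on the same threefold, a variant of an example of Hassett and Tschinkel \cite[Ex.~1.8]{ht}.

\begin{proposition}
Let $X$ be the blow-up of $\pp^3$ at nine very general points of a plane. Then $R(X)$ is not finitely generated. However:
\begin{enumerate}
\item there is $D\in|-K_X|$ with $X\setminus D\cong\mathbb A^3$;
\item $-K_X$ is big, and there is an lc Calabi--Yau pair $(X,\Delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H$ be the pull-back of the hyperplane class, $E$ the sum of the nine exceptional divisors, and $\Pi\sim H-E$ the strict transform of the plane. Restriction identifies $\Pic(X)$ with $\Pic(\Pi)$. The map $R(X)\to R(\Pi)$ is surjective, because a cone over a plane curve has the same multiplicities as the curve at the nine points. The surface $\Pi$ contains infinitely many $(-1)$-curves \cite{nag}, so neither ring is finitely generated.

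We have $-K_X\sim4H-2E$. For (i) we take $D=4\Pi+2E$. For (ii) note that $-K_X\sim2H+2\Pi$ is big. The nine points lie on a smooth plane cubic, which is a plane section of a smooth cubic surface. If $\Xi$ is the strict transform of this surface, then $\Delta=\Pi+\Xi$ is an anticanonical divisor with simple normal crossings.
\end{proof}

\end{document}
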